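\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-1}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The least possible state disturbance in a protective spin measurement of finite duration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A protective measurement of finite duration $T$ disturbs the measured state with a probability that depends on how the interaction is switched on and off. We determine how small this probability can be made for a spin-$\frac12$ particle in a protection field of unknown direction whose Larmor frequency is at least $\Omega$. With $N=\Omega T$, the optimal worst-case disturbance is $\exp(-\kappa N/\ln N)$, where $\kappa$ lies asymptotically between $\pi/2$ and $\pi$. Both bounds are nonperturbative. The value $\pi/2$ is reached by an explicit coupling function that works for any gapped system, and no pulse of fixed shape can sustain such a decay. The lower bound shows that the exponential decay allowed by first-order perturbation theory is unattainable. For nonnegative couplings and a wave-packet pointer, the logarithm persists even if the field strength is known to within an arbitrarily small fixed percentage.
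\end{abstract}

\maketitle

\section{Introduction}

Reading information out of a quantum system normally changes its state. In a protective measurement \cite{AV,AAV,DQ}, this change is held in check by an energy gap. The system starts in a nondegenerate eigenstate of a Hamiltonian that the experimenter need not know, and it interacts weakly with a pointer for a time $T$. As $T\to\infty$, the pointer records an expectation value and the state survives. At finite $T$ the state is lost with some probability, and one would like to switch the interaction so as to make this probability as small as possible.

Schlosshauer \cite{S15} calculated the disturbance for a spin-$\frac12$ particle in a Stern--Gerlach field. He obtained an exact expression, decaying as $T^{-2}$, for constant coupling, and first-order expressions decaying as $T^{-6}$ and $T^{-10}$ for two smooth couplings. Using bump functions, he later reached $\exp(-cT^{a})$ with $a<1$, again at first order \cite{S16}. Rigorous bounds of this form are provided by adiabatic theorems for Gevrey-class switching \cite{Nenciu,EH,GMC}. The fastest decay that we know to be established for smooth switching in finite time is due to Schmidhuber and Lloyd \cite{SL}, who obtained $\exp(-cT/\ln^{a}T)$, for any $a>1$, in a two-level sweep. A purely exponential bound was reported in Ref.~\cite{LRH}, but its validity at long times has been questioned \cite{GMC}.

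These results leave the optimum undetermined. The optimality argument of Ref.~\cite{S16} rests on the fact that the Fourier transform of a compactly supported function cannot decay exponentially. It concerns the first-order amplitude of a single pulse shape that is stretched to length $T$. An experimenter who knows a lower bound on the gap can instead adapt the shape to $T$, as is done with window functions in the design of quantum gates \cite{MG,Ding}. First-order theory then does allow exponential decay. To our knowledge, no lower bound has been available that decides whether the exact dynamics allows it too.

Our main result settles this question for the model of Ref.~\cite{S15}. Let $\Omega$ be a lower bound on the Larmor frequency and let $N=\Omega T$. We show that the least worst-case disturbance is $\exp(-\kappa N/\ln N)$ with $\pi/2-o(1)\le\kappa\le\pi+o(1)$. Thus the power $a=1$ of the logarithm can be attained and cannot be lowered. We do not close the factor of two in $\kappa$, except under an additional robustness requirement, for which $\pi/2$ is the exact value.

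Section~\ref{sec:model} defines the model and the optimization problem. Section~\ref{sec:dist} contains the upper and lower bounds on the disturbance. In Sec.~\ref{sec:shapes} we compare fixed and adapted pulse shapes, and in Sec.~\ref{sec:shift} we verify that our coupling produces the correct pointer shift. Section~\ref{sec:disc} discusses consequences and limitations.

\section{\label{sec:model}Measurement model}

We use the model of Refs.~\cite{AAV,DQ,S15}. A particle with magnetic moment $\mu$ is in the eigenstate $\ket{+}$ of $\sigma_z$, where the $z$ axis is the unknown direction of a protection field $B_0$. During $0\le t\le T$ it is exposed to a measurement field $g(t)\beta q\,\mathbf n$, where $q$ is its position along the known direction $\mathbf n$. As in those references, the kinetic energy is dropped, so that $q$ is conserved. The Hamiltonian is
\begin{equation}\label{eq:H}
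H(t)=-\frac{\hbar}{2}\bigl[\omega_0\sigma_z+\lambda g(t)(\sigma_z\cos\gamma+\sigma_x\sin\gamma)\bigr].
\end{equation}
Here $\omega_0=2\mu B_0/\hbar$, $\lambda=2\mu\beta q/\hbar$, and $\gamma$ is the angle between the two fields. The azimuth of $\mathbf n$ affects only a phase and has been set to zero. From now on $\hbar=1$.

The coupling function $g$ is real and integrable and vanishes outside $[0,T]$. We write
\begin{equation}
G(t)=\int_0^t g(t')\,dt',\qquad M=\int_0^T|g(t)|\,dt,
\end{equation}
and impose the usual normalization $G(T)=1$. We call $g$ admissible if $M\le e^{\sqrt N}$. This excludes only couplings with enormous cancellations. Every nonnegative coupling has $M=1$ and is admissible, however rough or sharply peaked it is.

Let $A_-(\lambda,\omega_0,\gamma)$ be the exact amplitude of $\ket{-}$ at time $T$. The probability of disturbing the spin is
\begin{equation}
P_-(\omega_0,\gamma)=\bigl\langle |A_-(\lambda,\omega_0,\gamma)|^2\bigr\rangle ,
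\end{equation}
where the brackets denote the average over the distribution of $\lambda$ in the initial pointer state. This distribution is held fixed as $N$ grows. We assume that $\langle e^{c|\lambda|}\rangle<\infty$ for some $c>0$. We also assume that $\lambda$ is not confined to multiples of $2\pi$, since otherwise an instantaneous pulse would merely turn the spin through whole revolutions. Gaussian wave packets are included. So is a single value $\lambda\notin2\pi\mathbb Z$, which gives the fixed-$q$ measure of disturbance used in Ref.~\cite{S15}.

Since $\omega_0$ and $\gamma$ are unknown, the disturbance that can be guaranteed is
\begin{equation}
D[g]=\sup_{\omega_0\ge\Omega,\;0\le\gamma\le\pi}P_-(\omega_0,\gamma).
\end{equation}
We denote its infimum over admissible couplings by $D_{\min}(N)$.

\section{\label{sec:dist}State disturbance}

In this section we prove that, as $N\to\infty$,
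\begin{equation}\label{eq:main}
e^{-[\pi+o(1)]N/\ln N}\le D_{\min}(N)\le e^{-[\pi/2-o(1)]N/\ln N}.
\end{equation}

\subsection{\label{sec:upper}Double-exponential coupling}

The upper bound does not rely on the system being a spin. Let $H(t)=H_S+g(t)V$, where $V$ is bounded and self-adjoint. Let $\ket0$ be a nondegenerate eigenstate of $H_S$ with energy zero, and let the rest of the spectrum lie in $|E|\ge\Omega$. After a shift of the energy, Eq.~\eqref{eq:H} has this form with $\|V\|=|\lambda|/2$.

Choose a time $\tau$ such that $R=\pi\Omega\tau/2\ge1$, and define
\begin{equation}\label{eq:s}
s(t)=\exp\bigl[-Re^{-t/\tau}-Re^{-(T-t)/\tau}\bigr].
\end{equation}
On $[0,T]$ we take
\begin{equation}\label{eq:g}
g(t)=\frac{s(t)}{T_e},\qquad T_e=\int_0^T s(t)\,dt .
\end{equation}
This is a plateau with double-exponential edges. Such edges are familiar from numerical quadrature, where they also lead to errors of the form $e^{-cN/\ln N}$ \cite{TM,Sugihara}. We have
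\[
1-s(t)\le\min(1,Re^{-t/\tau})+\min(1,Re^{-(T-t)/\tau}),
\]
and integration gives
\begin{equation}\label{eq:Te}
T_e\ge T-2\tau(1+\ln R).
\end{equation}
We define
\begin{equation}
\xi=\frac{2\|V\|}{\Omega T_e}.
\end{equation}
For the spin, $\xi$ bounds the ratio of the measurement field to the protection field. We assume $0<\xi<1$.

We estimate the transition probability by moving the evolution into the complex time plane, a method that goes back to Dykhne \cite{Dykhne,DP,JKP}. Suppose first that $H_S$ is bounded. Put $V_I(z)=e^{iH_Sz}Ve^{-iH_Sz}$, and let $S$ be the propagator from $t=-\infty$ to $t=\infty$ generated by $s(t)V_I(t)/T_e$. This generator is an entire function of time, so the propagator between two complex times does not depend on the path. Equation~\eqref{eq:s} gives
\begin{equation}\label{eq:mod}
|s(t+iy)|=s(t)^{\cos(y/\tau)}.
\end{equation}
For $|y|<\pi\tau/2$ the vertical segments at $t\to\pm\infty$ therefore contribute nothing, and $S$ can be computed along the line $t+iy$. Since $V_I(t+iy)=e^{-yH_S}V_I(t)e^{yH_S}$, we obtain
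\begin{equation}\label{eq:shift}
e^{yH_S}Se^{-yH_S}=S_y ,
\end{equation}
where $S_y$ is generated by $s(t+iy)V_I(t)/T_e$.

Only the anti-Hermitian part of a generator changes the norm, so
\begin{equation}
\ln\|S_y\|\le\frac{\|V\|}{T_e}\int_{-\infty}^{\infty}|\im s(t+iy)|\,dt .
\end{equation}
To bound the integral, put $c=\cos(y/\tau)$. Differentiating Eq.~\eqref{eq:s} produces one term for each edge, and by Eq.~\eqref{eq:mod},
\begin{align}
\int_{-\infty}^\infty|s'(t+iy)|\,dt
&\le2\int_{-\infty}^\infty\frac R\tau e^{-t/\tau}\exp\bigl(-cRe^{-t/\tau}\bigr)dt\notag\\
&=2/c .
\end{align}
Because $s$ is real on the real axis, we may integrate this bound from $y=0$ to $y=\pm\alpha\tau$, where $0<\alpha<\pi/2$. The result is
\[
\int_{-\infty}^\infty|\im s(t\pm i\alpha\tau)|\,dt\le2\tau\arcosh(1/\cos\alpha).
\]
Applying Eq.~\eqref{eq:shift} to $\ket0$ now gives
\begin{equation}\label{eq:weighted}
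\bigl\|e^{\pm\alpha\tau H_S}S\ket0\bigr\|\le
\exp\Bigl[\frac{2\|V\|\tau}{T_e}\arcosh\frac1{\cos\alpha}\Bigr].
\end{equation}

We choose $\cos\alpha=\xi$. By Eq.~\eqref{eq:weighted}, the components of $S\ket0$ with $E\ge\Omega$ and with $E\le-\Omega$ each have norm at most $e^{-\Omega\tau F(\xi)}$, where
\begin{equation}
F(\xi)=\arccos\xi-\xi\arcosh(1/\xi).
\end{equation}
Since $F'(\xi)=-\arcosh(1/\xi)$, this function decreases from $\pi/2$ at $\xi=0$ to $0$ at $\xi=1$.

The actual coupling is cut off outside $[0,T]$. By Duhamel's formula and the inequality $e^{x}\ge1+x$, this changes the propagator in norm by at most
\begin{equation}\label{eq:tail}
\frac{2\|V\|}{T_e}\int_{-\infty}^0 s(t)\,dt\le\frac{2\|V\|\tau}{RT_e}e^{-R}=\frac2\pi\,\xi e^{-R}.
\end{equation}
Now $R\ge\Omega\tau F(\xi)$ and $(\sqrt2+2/\pi)^2<5$. The exact probability $P$ of leaving $\ket0$ therefore obeys
\begin{equation}\label{eq:upper}
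P\le5\,e^{-2\Omega\tau F(\xi)} .
\end{equation}
If $H_S$ is unbounded, we clip its spectrum at $\pm E_{\max}$ and let $E_{\max}\to\infty$. Then $V_I(t)$ converges strongly, and so does the Dyson series on $[0,T]$, by dominated convergence. Hence Eq.~\eqref{eq:upper} remains valid. It holds at finite $T$, in any dimension, and for excited states as well as ground states.

To obtain the right-hand side of Eq.~\eqref{eq:main}, fix $0<\eta<1$ and take
\begin{equation}\label{eq:tau}
\tau=\frac{(1-\eta)T}{2\ln N}.
\end{equation}
For large $N$ we have $1+\ln R\le\ln N$, so Eq.~\eqref{eq:Te} gives $T_e\ge\eta T$. Thus $\xi\le\eta$ whenever $|\lambda|\le\eta^2N$, and
\begin{equation}
D[g]\le5e^{-(1-\eta)F(\eta)N/\ln N}+\Pr(|\lambda|>\eta^2N).
\end{equation}
The last term decays exponentially in $N$ by our assumption on the pointer. Since $\eta$ is arbitrary, the upper bound follows.

Equation~\eqref{eq:upper} is also useful far from this limit. One of the potassium examples of Ref.~\cite{S15} has $B_0=1$~T, so that $\Omega\approx1.8\times10^{11}\,\mathrm s^{-1}$, and $\xi=0.2$. Constant coupling then gives a disturbance of about $2\%$ at $\gamma=45^\circ$. With $\Omega\tau=20$ and $F(0.2)\approx0.911$, Eq.~\eqref{eq:upper} gives $P<10^{-15}$ at every angle. Each edge lasts only $\tau(1+\ln R)\approx0.5$~ns.

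\subsection{\label{sec:lower}Lower bound for arbitrary couplings}

The lower bound comes from nearly parallel and nearly antiparallel fields. There the spin responds to the spectrum of the phase factor
\begin{equation}
u(t)=e^{i\lambda G(t)},
\end{equation}
so a small disturbance forces $u$ to be almost band limited. It is a classical fact that a signal of constant modulus cannot be exactly band limited unless it is a pure tone (see Ref.~\cite{Picinbono} for a discussion of such signals). We need a quantitative version of this fact.

We use two standard tools \cite{Ransford,Boas}. The first is the two-constants theorem. Suppose that an analytic function is bounded by $a$ in a domain, and by $\epsilon\le a$ on a part of the boundary that has harmonic measure $\theta$ as seen from $z$. Then its modulus at $z$ is at most $\epsilon^\theta a^{1-\theta}$. The second tool concerns an entire function $f$ of exponential type at most $b$. By the Phragm\'en--Lindel\"of and Paley--Wiener theorems,
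\begin{equation}\label{eq:PW}
|f(t+iy)|\le e^{b|y|}\min\bigl(\|f\|_\infty,\sqrt{b/\pi}\,\|f\|_2\bigr),
\end{equation}
where the norms are taken on the real axis.

\emph{Spectrum of the phase factor.} Define
\begin{equation}\label{eq:Phi}
\Phi(\lambda,\omega)=\int_0^T e^{i\omega t}\,\dot u(t)\,dt .
\end{equation}
At $\gamma=0$ the Hamiltonian \eqref{eq:H} is diagonal, the relative phase of the two levels is $\omega_0t+\lambda G(t)$, and $\partial_\gamma H=-\lambda g\sigma_x/2$. At $\gamma=\pi$ the sign of $\lambda$ is reversed. Differentiating the propagator with respect to $\gamma$ therefore gives, exactly in $\lambda$,
\begin{equation}\label{eq:deriv}
\begin{aligned}
|\partial_\gamma A_-|_{\gamma=0}&=\tfrac12|\Phi(\lambda,\omega_0)|,\\
|\partial_\gamma A_-|_{\gamma=\pi}&=\tfrac12|\Phi(\lambda,-\omega_0)|.
\end{aligned}
\end{equation}
Fix $\Lambda\ge1$ and $d>0$ such that the set
\begin{equation}\label{eq:set}
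\{\lambda:\ |\lambda|\le\Lambda,\ |e^{i\lambda}-1|\ge d\}
\end{equation}
has positive probability. Let $\langle\cdot\rangle_\Lambda$ be the contribution of $|\lambda|\le\Lambda$ to the pointer average, and let $\|X\|_\Lambda^2=\langle|X|^2\rangle_\Lambda$.

Suppose that, for some $\omega_0$ and some $L\ge1$, we have $P_-(\omega_0,\gamma)\le e^{-2L}$ for all $\gamma\in[0,\pi]$. The amplitude $A_-$ is entire, odd, and $2\pi$-periodic in $\gamma$, so $\|A_-\|_\Lambda\le e^{-L}$ for all real $\gamma$. For complex $\gamma$, the anti-Hermitian part of $H$ has norm $\frac12|\lambda g|\sinh|\im\gamma|$. Hence $\|A_-\|_\Lambda\le2$ in the strip $|\im\gamma|\le1/(\Lambda M)$.

We apply the two-constants theorem in each half of this strip to the scalar product of $A_-$ with an arbitrary unit vector. It gives $\|A_-\|_\Lambda\le2e^{1-L}$ for $|\im\gamma|\le1/(\Lambda ML)$. Cauchy's estimate and Eq.~\eqref{eq:deriv} then yield
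\begin{equation}\label{eq:spec}
\|\Phi(\cdot,\pm\omega_0)\|_\Lambda\le11\,\Lambda ML\,e^{-L}.
\end{equation}

For the rest of Sec.~\ref{sec:dist} and in Sec.~\ref{sec:shapes} we use units with $\Omega=1$, so that $T=N$, and we put
\begin{equation}\label{eq:L}
2L=\kappa N/\ln N
\end{equation}
with $\kappa>0$ fixed. Constants $C$ are independent of $N$ and $g$.

Assume now that $\kappa>\pi$ and that, for arbitrarily large $N$, some admissible $g$ has $D[g]\le e^{-2L}$. We derive a contradiction. The prefactor in Eq.~\eqref{eq:spec} is $e^{o(L)}$. We square that equation, integrate it with weight $\omega^{-2}$, and interchange the integral with the pointer average. It follows that some $\lambda$ in the set \eqref{eq:set} satisfies
\begin{equation}\label{eq:onelambda}
\int_{|\omega|\ge1}\frac{|\Phi(\lambda,\omega)|^2}{\omega^2}\,d\omega\le e^{-2L+o(L)}.
\end{equation}
We keep this $\lambda$, which may depend on $N$. We also fix $0<\eta<1$ so small that
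\begin{equation}
\nu=\frac{\pi(1+\eta)}{\kappa(1-\eta)}<1 .
\end{equation}

\emph{Band-limited approximation.} Let $K$ be a function whose Fourier transform $\chi$ is smooth, lies between $0$ and $1$, equals $1$ for $|\omega|\le1$, and vanishes for $|\omega|\ge1+\eta$. Put
\begin{equation}
f=K*u,\qquad r=u-f .
\end{equation}
The function $f$ is entire, of exponential type at most $1+\eta$. Since $|u|=1$, the functions $f$, $f'$, and $f''$ are bounded by $C$ on the real axis. The remainder $r$ decays rapidly at infinity, because $u$ is constant on either side of $[0,T]$. Its Fourier transform has modulus $(1-\chi)|\Phi/\omega|$. Parseval's identity and Eq.~\eqref{eq:onelambda} give
\begin{equation}\label{eq:r}
\|r\|_2\le e^{-L+o(L)}.
\end{equation}

For $t\le0$ we have $r=1-f$, and for $t\ge T$ we have $r=e^{i\lambda}-f$. On an interval of length $\delta$ within either half-line, $r$ differs by at most $C\delta^2$ from its linear Taylor polynomial about any point $t$ of the interval. The coefficients of a linear polynomial are controlled by its root mean square on the interval, so
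\[
|r(t)|+\delta|r'(t)|\le C\bigl(\delta^{-1/2}\|r\|_2+\delta^2\bigr).
\]
With $\delta=e^{-2L/5}$ we find
\begin{gather}
|f'(t)|\le e^{-2L/5+o(L)}\quad\text{for } t\notin(0,T),\label{eq:outside}\\
|f(T)-f(0)|\ge d-o(1).\label{eq:change}
\end{gather}

\emph{A strip without zeros.} The constant modulus of $u$ enters through the entire function
\begin{equation}
\Delta(z)=f(z)\overline{f(\bar z)}-1,
\end{equation}
whose type is at most $2(1+\eta)$. On the real axis $\Delta=|f|^2-|u|^2$, and so $|\Delta|\le C|r|$. Equations~\eqref{eq:PW} and \eqref{eq:r} imply
\begin{equation}
|\Delta(t+iy)|\le e^{-L+2(1+\eta)|y|+o(L)}.
\end{equation}
Define
\begin{equation}
y_0=\frac{(1-\eta)L}{2(1+\eta)}.
\end{equation}
For large $N$ we have $|\Delta|\le\frac12$ in the strip $|y|\le y_0+1$, and thus $|f(z)f(\bar z)|\ge\frac12$ there. In the same strip, Eq.~\eqref{eq:PW} gives $|f|\le\frac12e^{L}$. Consequently $f$ has no zeros in the strip, and $\ln|f|$ is a harmonic function with values in $[-L,L]$.

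The gradient of $\ln|f|$ has the same modulus as the analytic function $\varphi=f'/f$. The gradient estimate for harmonic functions on unit disks gives
\begin{equation}\label{eq:logder}
|\varphi(t+iy)|\le2L\quad\text{for }|y|\le y_0 .
\end{equation}
Thus $\varphi$ is at most of order $L$ in a strip where band limitation alone would allow $f$ to be exponentially large. This step has no counterpart in first-order perturbation theory.

\emph{Propagation into the measurement interval.} On the real axis $|f|^2\ge\frac12$. By Eq.~\eqref{eq:outside}, $|\varphi(t)|\le e^{-L/3}$ for $t\le0$ and for $t\ge T$ once $N$ is large.

Consider the strip $|y|<y_0$ with the half-line $t\le0$ removed. The map $z\mapsto(e^{\pi z/y_0}-1)^{1/2}$ takes this domain to the right half-plane, and it takes the two sides of the slit to the segment between $-i$ and $i$. As seen from a real point $t>0$, the slit therefore has harmonic measure
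\begin{equation}
\frac2\pi\arcsin e^{-\pi t/(2y_0)}\ge\frac2\pi e^{-\pi t/(2y_0)}.
\end{equation}
For $t\le T/2$ this is at least $(2/\pi)N^{-\nu}$, because $\pi T/(4y_0)=\nu\ln N$. For $t\ge T/2$ we use the slit $t\ge T$ instead. The two-constants theorem and Eq.~\eqref{eq:logder} give
\begin{equation}
|\varphi(t)|\le2L\exp\Bigl(-\frac{2L}{3\pi}N^{-\nu}\Bigr),\qquad0\le t\le T .
\end{equation}
Since $\nu<1$, the right-hand side decreases faster than any power of $N$. Hence $|f(T)-f(0)|\le CT\max_{[0,T]}|\varphi|\to0$, which contradicts Eq.~\eqref{eq:change}. This completes the proof of Eq.~\eqref{eq:main}.

\subsection{\label{sec:window}Protection fields of bounded strength}

The preceding argument uses arbitrarily large values of $\omega_0$. One might therefore hope to remove the logarithm when it is known that $1\le\omega_0\le\rho$ for some fixed $\rho>1$. We show that this is impossible if $g\ge0$ and if the distribution of $\lambda$ has a density bounded away from zero on some interval $I$, as it does for a Gaussian packet. We take $\Lambda$ large enough that $I\subset[-\Lambda,\Lambda]$.

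Suppose that $P_-\le e^{-2L}$ for $1\le\omega_0\le\rho$ and all $\gamma$, with $L$ as in Eq.~\eqref{eq:L}. Expanding Eq.~\eqref{eq:Phi} gives
\begin{equation}
\Phi=\sum_{k\ge1}\frac{(i\lambda)^k}{k!}m_k(\omega),\quad
m_k(\omega)=\int_0^Te^{i\omega t}\,d(G^k).
\end{equation}
Each $d(G^k)$ is a probability measure, so $|m_k|\le1$. Truncating the series at degree $J=\lceil2L/\ln L\rceil$ causes an error of at most $e^{\Lambda}\Lambda^J/J!=e^{-2L+o(L)}$ on $I$. By Eq.~\eqref{eq:spec}, the truncated series has $L^2(I)$ norm at most $e^{-L+o(L)}$ when $1\le|\omega|\le\rho$.

The coefficients of a polynomial of degree $J$ are at most $C^J$ times this norm, as one sees by expanding in the Legendre polynomials of $I$. Both $C^J$ and $k!$ are $e^{o(L)}$ for $k\le k_{\max}=L/\ln^2L$. There is thus a number $\epsilon=e^{-L+o(L)}$ such that
\begin{equation}
|m_k(\omega)|\le\epsilon\quad\text{for }k\le k_{\max},\ 1\le|\omega|\le\rho .
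\end{equation}

For each positive integer $k$, choose $t_k\in(0,T)$ with $G(t_k)^k=\epsilon$. For $k\le k_{\max}$, the function
\begin{equation}
w_k(\omega)=\int_{t_k}^Te^{i\omega(t-t_k)}\,d(G^k)
\end{equation}
is bounded by $1$ in the upper half-plane and by $2\epsilon$ on the real set $1\le|\omega|\le\rho$. As seen from $\omega=i$, this set has harmonic measure
\begin{equation}
\theta=\frac2\pi\arctan\rho-\frac12>0 .
\end{equation}
Therefore $w_k(i)\le(2\epsilon)^\theta$. On the other hand, positivity gives $w_k(i)\ge e^{-\ell}[G(t_k+\ell)^k-\epsilon]$ for every $\ell>0$.

We take $\ell=\frac\theta2\ln(1/\epsilon)$ and fix an integer $j>2/\theta$. For large $N$,
\begin{equation}
G(t_k+\ell)^k\le3\epsilon^{\theta/2}<\epsilon^{1/j}=G(t_{jk})^k .
\end{equation}
Since $G$ is nondecreasing, $t_{jk}>t_k+\ell$. Summing over $k=1,j,j^2,\ldots$ up to $k_{\max}$ gives
\begin{equation}
N>\ell\,\frac{\ln k_{\max}}{\ln j}=[1+o(1)]\frac{\kappa\theta}{4\ln j}\,N .
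\end{equation}
For large $N$ this is possible only if $\kappa\le4\theta^{-1}\ln j$. Hence every nonnegative coupling satisfies
\begin{equation}\label{eq:window}
\sup_{1\le\omega_0\le\rho,\;\gamma}P_-\ge
\exp\Bigl\{-\Bigl[\frac{4\ln j}{\theta}+o(1)\Bigr]\frac N{\ln N}\Bigr\}.
\end{equation}

This derivation also explains the logarithm. The quantity $\ln(1/G)$ must fall from about $L$ to zero. Each order $k$ of the expansion in $\lambda$ controls one stage of this descent, and a reduction by a fixed factor takes a time proportional to $L$. The number of stages is proportional to $\ln L$, and first-order theory sees only the first of them.

\section{\label{sec:shapes}Fixed versus adapted pulse shapes}

The coupling \eqref{eq:g} changes shape with $N$, whereas the couplings of Refs.~\cite{S15,S16} and the switching functions of Refs.~\cite{Nenciu,EH,GMC,SL} are only stretched. This difference is essential. Define
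\begin{equation}
\Psi(\omega)=\bigl\langle(e^{-i\lambda}-1)\Phi(\lambda,\omega)\bigr\rangle_\Lambda .
\end{equation}
It is the Fourier transform of an integrable function supported on $[0,T]$, and $|\Psi|\le2\|\Phi\|_\Lambda$. The value $\Psi(0)=\langle|e^{i\lambda}-1|^2\rangle_\Lambda$ is positive and independent of $g$.

For a fixed shape $g(t)=g_0(t/T)/T$ we have $\Psi(\omega)=\Psi_0(\omega T)$, with $\Psi_0$ independent of $T$. The Fourier transform of a nonzero integrable function of compact support obeys \cite{Koosis}
\begin{equation}
\int_{-\infty}^\infty\frac{\ln|\Psi_0(x)|}{1+x^2}\,dx>-\infty .
\end{equation}
If $D[g]\le e^{-\kappa N/\ln N}$ held for all large $N$, Eq.~\eqref{eq:spec} would give $|\Psi_0(N)|\le CNe^{-\kappa N/(2\ln N)}$. The integral would then diverge, since $\int^\infty dN/(N\ln N)=\infty$. Thus no fixed shape sustains the rate in Eq.~\eqref{eq:main}, for any $\kappa>0$.

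Once the shape may depend on $N$, however, first-order theory can no longer be trusted. Let $g$ be the convolution of $m=\lfloor N/(2e)\rfloor$ normalized rectangles of width $T/m$. For all $\omega_0\ge1$, its first-order amplitude satisfies
\begin{equation}
|A_-^{(1)}|\le\frac{|\lambda|}2\Bigl|\mathrm{sinc}\frac{\omega_0T}{2m}\Bigr|^m\le\frac{|\lambda|}2e^{-m}.
\end{equation}
This predicts a disturbance of at most $Ce^{-N/e}$. By Eq.~\eqref{eq:main}, the true worst-case disturbance is larger by a factor that grows exponentially with $N$.

An adapted shape should preferably remain useful if the protection field turns out to be weaker than assumed. A natural requirement is that the exponent shrink at most in proportion to the field,
\begin{equation}\label{eq:robust}
P_-(\omega_0,\gamma)\le C\exp\Bigl[-\kappa\min(\omega_0,1)\frac N{\ln N}\Bigr]
\end{equation}
for all $\omega_0>0$ and all $\gamma$. Our coupling meets this requirement for every $\kappa<\pi/2$. Indeed, Eqs.~\eqref{eq:weighted} and \eqref{eq:tail} do not use the gap assumption, and for fixed $\alpha$ they give
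\[
|A_-|\le e^{C|\lambda|\tau/T_e}\bigl(e^{-\alpha\omega_0\tau}+e^{-R}\bigr).
\]
With the choice \eqref{eq:tau} we have $\tau/T_e\to0$, so the prefactor has a bounded mean square. Equation~\eqref{eq:robust} follows for large $N$ with $\kappa=(1-\eta)\alpha$.

No nonnegative coupling meets the requirement at large $N$ with $\kappa>\pi/2$. To see this, combine Eq.~\eqref{eq:robust} with Eq.~\eqref{eq:spec}, using the trivial bound $|\Phi|\le\Lambda$ at frequencies too small for the latter to apply. We get $|\Psi(\omega)|\le CNe^{-L\min(|\omega|,1)}$ for real $\omega$.

Now $\Psi$ is bounded in the upper half-plane and $e^{-i\omega T}\Psi$ in the lower one. The logarithms of their moduli are therefore bounded by the Poisson integrals of their boundary values. The Poisson integral of $\min(|\omega|,1)$ at height $y$ is smallest on the imaginary axis, where it exceeds $(2y/\pi)\ln(1/y)$. On the lines $\im\omega=\pm y$ we thus have
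\begin{equation}
\ln|e^{-i\omega T/2}\Psi|\le\ln(CN)+\frac{yN}2-\frac{2Ly}\pi\ln\frac1y .
\end{equation}
For $y=(\ln N)^2/N$, the right-hand side equals $[\frac12-\frac\kappa\pi+o(1)]\ln^2N$. If $\kappa>\pi/2$, the maximum principle between the two lines forces $\Psi(0)\to0$, which is false. Among nonnegative couplings obeying Eq.~\eqref{eq:robust}, the double-exponential coupling therefore has the optimal constant.

\section{\label{sec:shift}Momentum shift}

It remains to check that the coupling \eqref{eq:g} performs the intended measurement. In the notation of Sec.~\ref{sec:upper}, let $v=\bra0V\ket0$ and $\ket w=H_S^{-1}(V-v)\ket0$, with the inverse taken on the orthogonal complement of $\ket0$. Then $\|w\|\le\|V\|/\Omega$. The trial state $\ket{\tilde\psi}=e^{-ivG}(\ket0-g\ket w)$ satisfies
\begin{equation}
(i\partial_t-H)\ket{\tilde\psi}=e^{-ivG}\bigl[-i\dot g+g^2(V-v)\bigr]\ket w .
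\end{equation}
The function $g$ has a single maximum, of height at most $1/T_e$. Its total variation, including the jumps at $t=0$ and $t=T$, is thus at most $2/T_e$, and $\int g^2\,dt\le1/T_e$. Duhamel's formula gives, for the exact final state,
\begin{equation}
\bigl\|\ket{\psi(T)}-e^{-iv}\ket0\bigr\|\le\xi\,(1+\|V\|).
\end{equation}

For the spin, $e^{-iv}=\exp(i\mu\beta q\cos\gamma)$, which shifts the momentum by $\mu\beta\cos\gamma$. This is the ideal outcome of the protective measurement \cite{AAV}. With the choice \eqref{eq:tau} we have $\xi\le|\lambda|/(\eta N)$, so the joint state of spin and pointer differs from the ideal one by $O(1/N)$ in norm.

\section{\label{sec:disc}Discussion and conclusions}

We have determined, up to a factor of two in the exponent, the least disturbance that can be guaranteed in a Stern--Gerlach protective measurement of given duration. Equation~\eqref{eq:main} can also be read as a statement about time. As $p\to0$, the shortest measurement with worst-case disturbance at most $p$ satisfies
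\begin{equation}
\frac1\pi-o(1)\le\frac{\Omega T}{\ln(1/p)\,\ln\ln(1/p)}\le\frac2\pi+o(1).
\end{equation}
The upper bound holds for any bounded observable of any gapped system, and the pulse depends only on $T$ and $\Omega$. The lower bound shows that a single spin already requires a time of this order.

The lower bound also applies to adiabatic transport. In the frame that rotates about $\mathbf n$ with the measurement field, Eq.~\eqref{eq:H} describes a field of constant strength carried around a cone through the angle $\lambda G(t)$. The quantity $|A_-|^2$ is then the nonadiabatic error of the schedule $G$. For $\lambda\notin2\pi\mathbb Z$, no monotone differentiable schedule achieves an error $e^{-c\Omega T}$ uniformly over all cones and all gaps of at least $\Omega$, even if the schedule is redesigned for each $T$. This supports the reservation of Ref.~\cite{GMC} about exponential accuracy at arbitrarily long run times.

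Our results have three limitations. First, the lower bounds concern the worst case over a range of protection fields, and they do not exclude accidental zeros of the disturbance at particular fields. Second, they apply to a single coupling function. Algorithms that use controlled Hamiltonian evolution to restore or filter the state \cite{Farhi,CK} lie outside this setting, and noise and the motion of the pointer are not part of the model. Third, the constant in Eq.~\eqref{eq:main} remains open. The factor of two enters through the function $\Delta$, whose bandwidth is twice that of $f$. That step uses only one value of $\lambda$, and we conjecture that for a wave packet, which supplies a continuum of values, the constant is $\pi/2$.

\begin{thebibliography}{99}

\bibitem{AV} Y. Aharonov and L. Vaidman, Phys. Lett. A \textbf{178}, 38 (1993).

\bibitem{AAV} Y. Aharonov, J. Anandan, and L. Vaidman, Phys. Rev. A \textbf{47}, 4616 (1993).

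\bibitem{DQ} N. D. Hari Dass and T. Qureshi, Phys. Rev. A \textbf{59}, 2590 (1999).

\bibitem{S15} M. Schlosshauer, Phys. Rev. A \textbf{92}, 062116 (2015).

\bibitem{S16} M. Schlosshauer, Phys. Rev. A \textbf{93}, 012115 (2016).

\bibitem{Nenciu} G. Nenciu, Commun. Math. Phys. \textbf{152}, 479 (1993).

\bibitem{EH} A. Elgart and G. A. Hagedorn, J. Math. Phys. \textbf{53}, 102202 (2012).

\bibitem{GMC} Y. Ge, A. Moln\'ar, and J. I. Cirac, Phys. Rev. Lett. \textbf{116}, 080503 (2016), and Supplemental Material, arXiv:1508.00570.

\bibitem{SL} A. Schmidhuber and S. Lloyd, ``Adiabatic quantum phase estimation,'' arXiv:2605.22770 (2026), Theorem 1.

\bibitem{LRH} D. A. Lidar, A. T. Rezakhani, and A. Hamma, J. Math. Phys. \textbf{50}, 102106 (2009).

\bibitem{MG} J. M. Martinis and M. R. Geller, Phys. Rev. A \textbf{90}, 022307 (2014).

\bibitem{Ding} Q. Ding, A. V. Oppenheim, P. T. Boufounos, S. Gustavsson, J. A. Grover, T. A. Baran, and W. D. Oliver, arXiv:2407.02722 (2024).

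\bibitem{TM} H. Takahasi and M. Mori, Publ. Res. Inst. Math. Sci. \textbf{9}, 721 (1974).

\bibitem{Sugihara} M. Sugihara, Numer. Math. \textbf{75}, 379 (1997).

\bibitem{Dykhne} A. M. Dykhne, Sov. Phys. JETP \textbf{14}, 941 (1962).

\bibitem{DP} J. P. Davis and P. Pechukas, J. Chem. Phys. \textbf{64}, 3129 (1976).

\bibitem{JKP} A. Joye, H. Kunz, and C.-E. Pfister, Ann. Phys. (N.Y.) \textbf{208}, 299 (1991).

\bibitem{Picinbono} B. Picinbono, IEEE Trans. Signal Process. \textbf{45}, 552 (1997).

\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, Cambridge, 1995).

\bibitem{Boas} R. P. Boas, \emph{Entire Functions} (Academic Press, New York, 1954).

\bibitem{Koosis} P. Koosis, \emph{The Logarithmic Integral I} (Cambridge University Press, Cambridge, 1988).

\bibitem{Farhi} E. Farhi, D. Gosset, A. Hassidim, A. Lutomirski, D. Nagaj, and P. Shor, Phys. Rev. Lett. \textbf{105}, 190503 (2010).

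\bibitem{CK} C.-F. Chen and R. King, ``Catalytic tomography of ground states,'' arXiv:2512.10247 (2025).

\end{thebibliography}

\end{document}
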